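\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zhat}{\widehat{\mathbf{Z}}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\Kkum}{K^{\mathrm{Kum}}}
\newcommand{\Kbar}{\overline K}
\newcommand{\Xbar}{\overline X}
\newcommand{\Het}{H_{\textup{\'et}}}

\title[Finiteness over the maximal Kummer extension]{A short proof of finiteness for odd degree cohomology over the maximal Kummer extension}
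\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lombardo and Szamuely, only finitely many odd degree classes in the geometric \'etale cohomology with $\Q/\Z$-coefficients of a smooth projective variety over a number field are Galois invariant over the maximal Kummer extension. We give a short proof. An elementary computation with commutators replaces the theory of algebraic monodromy groups, and the only deep results needed are those already used for the maximal cyclotomic extension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $K$ is a number field, $\Kbar$ an algebraic closure of $K$, and $X$ a smooth projective geometrically connected $K$-variety. We put $\Xbar:=X\times_K\Kbar$, and $G_M:=\Gal(\Kbar|M)$ for $K\subset M\subset\Kbar$. Two infinite extensions of $K$ will concern us: the maximal cyclotomic extension $\Kcyc$, and the maximal Kummer extension $\Kkum\supset\Kcyc$, which is generated by all $\alpha\in\Kbar$ having a positive power in $K$.

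Ribet \cite{Ribet} showed that an abelian variety over $K$ has only finitely many torsion points over $\Kcyc$. R\"ossler and Szamuely \cite{RS} generalized this to the $G_{\Kcyc}$-invariants of $\Het^i(\Xbar,\Q/\Z(j))$ for every odd $i$. (The torsion of an abelian variety is the case where $i=j=1$ and $X$ is the dual abelian variety.) Murotani and Ozeki \cite{MO} then replaced $\Kcyc$ by certain large subfields of $\Kkum$, and asked whether abelian varieties have finite torsion over $\Kkum$ itself. This was settled by Lombardo and Szamuely \cite[Theorem 1.1]{LS}:

\begin{theorem}\label{main}
If $i$ is odd, then $\Het^i(\Xbar,\Q/\Z(j))^{G_{\Kkum}}$ is a finite group for every $j\in\Z$. Consequently $A(\Kkum)_{\rm tors}$ is finite for every abelian variety $A$ over $K$.
\end{theorem}

Their proof first passes from solvable to abelian extensions, by means of theorems of Serre--Wintenberger, Larsen--Pink and Borel--Tits. It then computes the maximal abelian subextension of $\Kkum|K$ using a theorem of Schinzel, and finally extends the arguments of \cite{RS} to infinite base fields with bounded local degrees.

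Our purpose is to give a proof that needs none of these steps. In their place we use the following elementary statement.

\begin{theorem}\label{scalar}
For every $d\geq 0$ there is an integer $e\geq 1$, depending only on $d$ and $[K:\Q]$, with the following property. Let $V$ be a representation of $G_K$ of dimension at most $d$ over an algebraically closed field $k$, and suppose that $V^{G_{\Kkum}}\neq 0$. Then there are a nonzero $G_{K(\mu_e)}$-stable subspace $W\subset V$ and a character $\psi:G_{K(\mu_e)}\to k^\times$, trivial on $G_{\Kcyc}$, such that
\[
g^e x=\psi(g)\,x\qquad\text{for all } g\in G_{K(\mu_e)} \text{ and } x\in W.
\]
\end{theorem}

The point is that $e$ does not depend on $k$. Thus a single exponent works for $p$-adic and mod~$p$ cohomology and for all $p$. In either case the action of inertia shows that $\psi$ is essentially an $e$-th power of a Tate twist, and for odd $i$ this is incompatible with the Weil conjectures.

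\begin{remarks} ${}$
\begin{enumerate}
\item The deep results that we use are listed in Facts \ref{facts}. They are the ones on which the cyclotomic case \cite{RS} rests, and they are also needed in \cite{LS}. No statement proven in \cite{LS}, \cite{MO} or \cite{RS} is assumed. On the other hand, our method does not give the criterion for general solvable extensions in \cite[Theorem 1.2]{LS}.
\item Several ideas are borrowed. Lemma \ref{order} is a variant of a lemma of Kubo and Taguchi \cite[Lemma 2.2]{KT}, who credit S.~Yasuda; the underlying trick is familiar from Grothendieck's proof of the local monodromy theorem. Murotani and Ozeki \cite[\S 2]{MO} applied it to the present problem. They eliminate the resulting characters of bounded order by a finite field extension, and to do so uniformly in $p$ they need a finite generation hypothesis. What is new in Theorem \ref{scalar} is that these characters are kept, and neutralized by taking $e$-th powers of operators. The comparison of $p$-adic digits in Lemma \ref{local} (2) is that of \cite[Lemma 5.3]{LS}. The separation into $p$-adic and mod $p$ statements and the concluding weight argument come from \cite{RS}, which builds on \cite{Ribet}.
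\end{enumerate}
\end{remarks}

Section \ref{secscalar} proves Theorem \ref{scalar}. Section \ref{seclocal} contains the local arguments, and Theorem \ref{main} is derived in Section \ref{secmain}.

\section{Proof of Theorem \ref{scalar}}\label{secscalar}

Write $G:=\Gal(\Kkum|K)$ and $N:=\Gal(\Kkum|\Kcyc)$. Let $\chi:G_K\to\Zhat^\times=\prod_\ell\Z_\ell^\times$ be the cyclotomic character. Its kernel is $G_{\Kcyc}$, and the index of its image divides $[K:\Q]$.

If $\alpha^n\in K^\times$, then $\sigma\mapsto\sigma(\alpha)/\alpha$ is a homomorphism $N\to\mu_n$. These homomorphisms have trivial common kernel, so $N$ is an abelian profinite group and $\sigma^u$ makes sense for $\sigma\in N$ and $u\in\Zhat$. Moreover,
\begin{equation}\label{conj}
g\sigma g^{-1}=\sigma^{\chi(g)}\qquad (g\in G,\ \sigma\in N).
\end{equation}
Indeed, suppose $\sigma(\alpha)=\zeta\alpha$. Since $g^{-1}(\alpha)/\alpha$ is a root of unity, $\sigma$ also multiplies $g^{-1}(\alpha)$ by $\zeta$. Hence both sides of \eqref{conj} send $\alpha$ to $\zeta^{\chi(g)}\alpha$.

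We shall prove the theorem with $e:=2c$, where
\[
t:=d!\,[K:\Q],\qquad c:=(2^t-1)(3^t-1).
\]
After replacing $V$ by $V^{G_{\Kkum}}$ we may regard it as a nonzero representation of $G$. As $N$ is abelian, there is a character $\eta:N\to k^\times$ whose eigenspace $V_\eta\subset V$ is nonzero.

\begin{lem}\label{order}
We have $\eta^c=1$, and $V_\eta$ is stable under $G_{K(\mu_c)}$.
\end{lem}

\begin{proof}
By \eqref{conj}, the subspace $g^{-1}V_\eta$ is the eigenspace of the character $\sigma\mapsto\eta(\sigma^{\chi(g)})$. So $G$ permutes the nonzero eigenspaces of $N$. There are at most $d$ of these, and therefore $g^{d!}$ stabilizes $V_\eta$ for all $g\in G$. For every $u\in\Zhat^\times$ the power $u^t$ is of the form $\chi(g^{d!})$, whence
\[
\eta(\sigma^{u^t-1})=1\qquad\text{for all }\sigma\in N.
\]
Take $u$ with component $3$ in $\Z_2^\times$ and $2$ in all other $\Z_\ell^\times$. Then $u^t-1$ divides $c$ in $\Zhat$, so $\eta^c=1$. If now $g$ fixes $\mu_c$, then $\chi(g)\in1+c\Zhat$. Thus $\eta(\sigma^{\chi(g)})=\eta(\sigma)$, and $g$ stabilizes $V_\eta$.
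\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
By the lemma we may choose an irreducible $G_{K(\mu_e)}$-submodule $W\subset V_\eta$. The group $G_{\Kcyc}$ acts on $W$ by scalars of order dividing $c$, and it contains all commutators. So any two operators $A,B$ induced on $W$ by $G_{K(\mu_e)}$ satisfy $BA=zAB$ for some $z\in k^\times$ with $z^c=1$. Since $e=2c$, it follows that
\[
BA^e=A^eB\qquad\text{and}\qquad (AB)^e=z^{e(e-1)/2}A^eB^e=A^eB^e .
\]
By the first identity and Schur's lemma, $g^e$ acts on $W$ as a scalar $\psi(g)$ for each $g\in G_{K(\mu_e)}$. By the second, $\psi$ is a character. It is trivial on $G_{\Kcyc}$ because $\eta^e=1$.
\end{proof}

\section{Some local properties of cohomology}\label{seclocal}

Fix $i\geq 0$, and let $T_p$ be the quotient of $\Het^i(\Xbar,\Z_p)$ by its torsion subgroup. Comparison with singular cohomology shows that the rank $d$ of $T_p$ is independent of $p$, and that for almost all $p$ the $\Z_p$-cohomology of $\Xbar$ is torsion free in all degrees. For such $p$ we have $T_p/pT_p=\Het^i(\Xbar,\F_p)$.

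If $v$ is a finite place of a finite extension $L|K$, then $I_v\subset G_L$ denotes an inertia subgroup at $v$. For $v\mid p$ we take it to be defined by an embedding $\Kbar\hookrightarrow\Qpbar$, so that $I_v$ acts on the completion $\Cp$ of $\Qpbar$. We write $\chi_p$ both for the $p$-adic cyclotomic character and for its reduction modulo~$p$. For $b\in\Qpbar$ the character $\chi_p^b:=\exp(b\log\chi_p)$ is defined on sufficiently small open subgroups of~$I_v$.

\begin{facts}\label{facts} Let $L|K$ be a finite extension.
\begin{enumerate}
\item (\emph{Uniform local monodromy.}) There is a finite extension $K_1|K$ such that if $L\supset K_1$, then for every prime $p$ and every finite place $v\nmid p$ of $L$ the group $I_v$ acts unipotently on $T_p$. This is \cite[Proposition 6.3.2]{Berthelot}, applied at the finitely many places of bad reduction. At the other places inertia acts trivially by smooth proper base change.

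\item (\emph{Weil conjectures} \cite[Th\'eor\`eme 1.6]{Deligne}.) Let $w$ be a finite place of $L$ where $X_L$ has a smooth projective model, $q$ the order of its residue field, and $F_w\in G_L$ a geometric Frobenius element. For $p\nmid q$ the characteristic polynomial $P_w$ of $F_w$ on $T_p$ has coefficients in $\Z$ and does not depend on $p$. Its complex roots have absolute value $q^{i/2}$.

\item (\emph{Hodge--Tate theory.}) Let $v\mid p$. By Faltings \cite{Faltings}, the module $T_p\otimes\Cp$ with its diagonal $I_v$-action is a direct sum of modules $\Cp(-m)$ with $m\in\{0,\dots,i\}$. By Tate \cite[\S 3.3, Theorem 2]{Tate}, if $b\in\Qpbar$ and $z\in\Cp^\times$ satisfy $g(z)=\chi_p(g)^bz$ for all $g$ in some open subgroup of $I_v$, then $b=0$.

\item (\emph{Tame inertia weights.}) Let $v\mid p$ be unramified over $\Q$ and of good reduction for $X_L$, and let $\theta:I_v\to\Fpbar^\times$ be a character occurring in $\Het^i(\Xbar,\F_p)\otimes\Fpbar$. By Caruso \cite[Th\'eor\`eme 1.2]{Caruso}, for some $n\geq1$ we have
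\[
\theta^{-1}=\omega^{a_0+a_1p+\dots+a_{n-1}p^{n-1}}\qquad\text{with } a_0,\dots,a_{n-1}\in\{0,\dots,i\},
\]
where $\omega$ is a fundamental character of level $n$. The character $\omega$ has order $p^n-1$, and $\omega^{1+p+\dots+p^{n-1}}=\chi_p$ on $I_v$ \cite[\S\S 1.7--1.8]{Serre}.
\end{enumerate}
\end{facts}

The last two facts determine the behaviour at $p$ of a character as in Theorem \ref{scalar}. Given $L$ and an integer $e\geq1$, call a prime $p$ \emph{good} if $p>ei+1$, the $\Z_p$-cohomology of $\Xbar$ is torsion free, and all places of $L$ above $p$ are unramified over $\Q$ and of good reduction for $X_L$. Almost all primes are good.

\begin{lem}\label{local}
Let $v\mid p$ be a place of $L$, let $k$ be $\Qpbar$ or $\Fpbar$, and let $I_v$ act $k$-linearly on $T_p\otimes k$. Suppose that $W\subset T_p\otimes k$ is a nonzero $I_v$-stable subspace on which $g^e$ acts as the scalar $\psi(g)$ for all $g\in I_v$, where $\psi:I_v\to k^\times$ is a continuous character factoring through $\chi_p:I_v\to\Z_p^\times$.
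\begin{enumerate}
\item If $k=\Qpbar$, then $\psi\chi_p^{em}$ has finite order for some $m\in\{0,\dots,i\}$.
\item If $k=\Fpbar$ and $p$ is good, then $\psi\chi_p^{em}=1$ for some $m\in\{0,\dots,i\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Pick $x\neq0$ in $W$, and a finite extension $E|\Q_p$ with $x\in T_p\otimes E$. Then $\psi$ takes values in $E^\times$. A continuous character from an open subgroup of $\Z_p^\times$ to $E^\times$ is given near $1$ by $u\mapsto\exp(b\log u)$ with $b\in E$. So $\psi=\chi_p^{es}$ on an open subgroup $I\subset I_v$, for some $s\in E$. For $I$ small enough, every $g\in I$ satisfies $g=\exp(e^{-1}\log g^e)$ as an operator on $T_p\otimes E$, and therefore
\[
gx=\chi_p(g)^s\,x\qquad (g\in I).
\]
Shrink $I$ further so that it fixes the subfield $E\subset\Cp$ pointwise. The inclusion $T_p\otimes E\subset T_p\otimes\Cp$ is then $I$-equivariant. In the decomposition of Fact \ref{facts} (3), the vector $x$ has a nonzero coordinate $z$ in some summand $\Cp(-m)$, and $g(z)=\chi_p(g)^{s+m}z$ for $g$ in an open subgroup of $I$. Tate's theorem gives $s=-m$. Thus $\psi\chi_p^{em}$ is trivial on an open subgroup of $I_v$.

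(2) Wild inertia is a normal pro-$p$ subgroup of $I_v$ with abelian quotient. Its invariants in $W$ are therefore nonzero and contain an eigenvector for $I_v$. The corresponding character $\theta$ satisfies $\theta^e=\psi$. On the other hand, a continuous character $\Z_p^\times\to\Fpbar^\times$ factors through $\F_p^\times$, so $\psi=\chi_p^{-r}$ with $0\leq r\leq p-2$. In the notation of Fact \ref{facts} (4), the equality $\theta^{-e}=\chi_p^r$ reads
\[
ea_0+ea_1p+\dots+ea_{n-1}p^{n-1}\equiv r+rp+\dots+rp^{n-1}\pmod{p^n-1}.
\]
As $ei\leq p-2$, both sides are expansions in base $p$ with digits at most $p-2$. So both lie in $[0,p^n-2]$, and they agree digit by digit. In particular $r=ea_0$, and we take $m=a_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We keep the notation of the previous section and assume from now on that $i$ is odd. The theorem will follow formally from the next proposition, whose two parts are proven together.

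\begin{prop}\label{vanish}
We have $T_p^{G_{\Kkum}}=0$ for all $p$, and $(T_p/pT_p)^{G_{\Kkum}}=0$ for almost all $p$.
\end{prop}

\begin{proof}
We start with some choices that do not depend on $p$. Let $e$ be the integer attached by Theorem \ref{scalar} to the rank $d$ of the $T_p$, and put $L:=K_1(\mu_e)$ with $K_1$ as in Fact \ref{facts} (1). For each prime $\ell$ choose one inertia subgroup $I_\ell\subset G_L$ at a place above $\ell$. Its image $\chi(I_\ell)$ is an open subgroup of the factor $\Z_\ell^\times$ of $\Zhat^\times$, and is the whole factor when $\ell$ is unramified in $L$. Hence the closed subgroup generated by these images,
\[
J:=\prod_\ell\chi(I_\ell)\subset\chi(G_L),
\]
has finite index $h$ in $\Zhat^\times$. Finally, for $w$ and $q$ as in Fact \ref{facts} (2) and an integer $f\geq1$ set
\[
R_w(f):=\prod_{m=0}^{i}\ \prod_{\alpha}\ (\alpha^f-q^{mf}),
\]
where $\alpha$ runs over the complex roots of $P_w$ with multiplicity. This is an integer, and it is nonzero because $|\alpha|=q^{i/2}$ and $i$ is odd.

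Now let either $k=\Qpbar$ with $p$ arbitrary, or $k=\Fpbar$ with $p$ good. Suppose that $V:=T_p\otimes k$ has a nonzero $G_{\Kkum}$-invariant vector. Take $W\subset V$ and $\psi$ as in Theorem \ref{scalar}, and restrict $\psi$ to $G_L$. This character factors through $\chi$, and it is continuous since the action on $V$ is. On $I_p$ it factors through $\chi_p:I_p\to\Z_p^\times$. So Lemma \ref{local} provides $m\in\{0,\dots,i\}$ such that the restriction to $I_p$ of
\[
\varepsilon:=\psi\chi_p^{em}:G_L\to k^\times
\]
has finite order $\nu$, where $\nu=1$ if $k=\Fpbar$. If $\ell\neq p$ and $g\in I_\ell$, then $\chi_p(g)=1$; also $\psi(g)=1$, since $\psi(g)$ is an eigenvalue of the unipotent operator $g^e$. Therefore $\varepsilon^\nu$, viewed as a continuous character of $\chi(G_L)$, is trivial on $J$, and so $\varepsilon^{\nu h}=1$. With $f:=e\nu h$ we obtain
\[
g^fx=\psi(g)^{\nu h}x=\chi_p(g)^{-mf}x\qquad (g\in G_L,\ x\in W).
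\]
Apply this to $g=F_w$ for any $w\nmid p$ as in Fact \ref{facts} (2). Since $\chi_p(F_w)=q^{-1}$, we find that $q^{mf}$ is an eigenvalue of $F_w^f$ on $V$. Consequently
\[
R_w(f)=\prod_{m'=0}^i\det\bigl(F_w^f-q^{m'f}\bigm| V\bigr)=0\quad\text{in } k.
\]
For $k=\Qpbar$ this is absurd, which proves the first assertion. For $k=\Fpbar$ we have $f=eh$. Fixing one place $w$ once and for all, we conclude that every good $p$ with $(T_p/pT_p)^{G_{\Kkum}}\neq0$ divides the nonzero integer $qR_w(eh)$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G_{\Kkum}$ fixes all roots of unity, so we may take $j=0$. The module $\Het^i(\Xbar,\Q/\Z)$ is the direct sum over $p$ of the middle terms of the exact sequences
\[
0\to T_p\otimes\Q_p/\Z_p\to\Het^i(\Xbar,\Q_p/\Z_p)\to\Het^{i+1}(\Xbar,\Z_p)_{\rm tors}\to0 .
\]
The groups on the right are finite, and almost all of them vanish. It remains to check the same two properties for $D_p:=(T_p\otimes\Q_p/\Z_p)^{G_{\Kkum}}$.

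The $p^n$-torsion subgroup of $D_p$ is the finite group $(T_p/p^nT_p)^{G_{\Kkum}}$. Taking $n=1$, we see from Proposition \ref{vanish} that $D_p=0$ for almost all $p$. If some $D_p$ were infinite, it would contain elements of order $p^n$ for every $n$. The compact sets
\[
\{x\in T_p\setminus pT_p\ :\ gx\equiv x \bmod p^nT_p\ \text{ for all } g\in G_{\Kkum}\}
\]
would then be nonempty, and they decrease with $n$. A point of their intersection would be a nonzero invariant vector of $T_p$, contrary to Proposition \ref{vanish}.

The assertion on abelian varieties follows from the Galois equivariant isomorphism $A(\Kbar)_{\rm tors}\cong\Het^1(\overline{A^*},\Q/\Z(1))$ given by the Kummer sequence on the dual abelian variety $A^*$.
\end{proof}

\end{document}
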